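\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\M{{\mathcal M}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\bN{{\mathbf N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{A characterization of maximal regularity\\ on tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auscher, Monniaux and Portal proved that the maximal regularity operator of an analytic semigroup on $L^2(\R^n)$ is bounded on weighted tent spaces $T^{p,2}$ when the semigroup has off-diagonal decay of large enough order. We replace this hypothesis by a square function estimate for the resolvent that is necessary and sufficient. Outside their range of exponents, we characterize boundedness for all $0<p\le\infty$ and all power weights. We also find exactly which orders of decay and which exponents guarantee boundedness. Any order larger than $1$ suffices, in every dimension, because such decay is automatically exponential.
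\end{abstract}

\section{Introduction}

Consider a bounded analytic semigroup $(e^{-tL})_{t\ge0}$ on $L^2(\R^n)$ and its maximal regularity operator
$$
\M_Lf(t)=L\int_0^te^{-(t-s)L}f(s)\,ds .
$$
This operator is bounded on $L^2(\R_+\times\R^n)$ by de~Simon's theorem \cite{desimon}, and it remains so with a weight $t^\beta$, $\beta<1$ (see \cite{aa}). For $L^p$ estimates, analyticity is not enough \cite{kl}. The exact condition, due to Weis \cite{w}, is R-boundedness of the resolvent. We look for the exact condition on the tent spaces of Coifman, Meyer and Stein \cite{cms}.

Fix a homogeneity $m>0$ and put
$$
A_tg(x)=\Bigl(t^{-\frac nm}\int_{B(x,t^{1/m})}|g(y)|^2\,dy\Bigr)^{\frac12}.
$$
For $\beta\in\R$, the space $T^{p,2,m}(t^\beta dtdy)$, which we abbreviate to $T^p(t^\beta)$, is defined by
\begin{align*}
\|f\|_{T^p(t^\beta)}&=\Bigl\|\Bigl(\int_0^\infty A_t(f(t))^2\,t^\beta dt\Bigr)^{\frac12}\Bigr\|_p\qquad(0<p<\infty),\\
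\|f\|_{T^\infty(t^\beta)}^2&=\sup_{x,r}\ r^{-\frac nm}\int_0^r\int_{B(x,r^{1/m})}|f(t,y)|^2\,dy\,t^\beta dt .
\end{align*}
We call an operator bounded on $T^p(t^\beta)$ if the corresponding inequality holds on $L^2_c$, the space of $L^2$ functions with compact support in $\R_+\times\R^n$. For $\M_L$, the inequality then holds on all of $L^2(\R_+\times\R^n)$ by Fatou's lemma. Our starting point is the following result of Auscher, Monniaux and Portal \cite[Theorems 3.1 and 3.2]{amp}. Off-diagonal estimates are recalled in Definition~\ref{def:od}.

\begin{theorem}\label{thm:amp}
Let $m\in\N$, $\beta<1$ and $1<p\le\infty$, with $p>p_\beta:=\frac{2n}{n+m(1-\beta)}$. Assume off-diagonal estimates of order $M>\frac n{m\min(p,2)}$ for $(tLe^{-tL})_{t>0}$. Then $\M_L$ is bounded on $T^p(t^\beta)$.
\end{theorem}

Auscher, Kriegler, Monniaux and Portal \cite{akmp} lowered the order to $M>\frac n{2m}$ for $1<p\le2$, reached exponents $p\le1$, and used $L^q$--$L^2$ decay to go below $p_\beta$. Divergence form operators $L=-\Div A\nabla$ (with $m=2$) were studied further by Huang \cite{huang} and by Auscher and Hou \cite{ah}. The latter proved boundedness for $\beta<1$ and
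\begin{equation}\label{eq:ah}
\frac1p<\frac1{p_-(L)}+\frac{1-\beta}n,
\end{equation}
where $p_-(L)$ is the infimum of the $q\ge1$ for which the semigroup is bounded on $L^q$. Most recently, Auscher, Hou, Lorist and Ros\'en \cite{ahlr} treated a large class of operators on the half-space. In their theory any positive order of decay gives a nonempty range of exponents, and the conclusion is optimal for that class. All these results are sufficient conditions, and all of them assume off-diagonal decay.

We prove that for $\beta<1$ and $p_\beta<p<\infty$, with no assumption of decay, $\M_L$ is bounded on $T^p(t^\beta)$ \emph{if and only if}
\begin{equation}\label{eq:Rintro}
\Bigl\|\Bigl(\sum_jA_{t_j}\bigl(\lambda_j(\lambda_j+L)^{-1}g_j\bigr)^2\Bigr)^{\frac12}\Bigr\|_p
\le C\Bigl\|\Bigl(\sum_jA_{t_j}(g_j)^2\Bigr)^{\frac12}\Bigr\|_p
\end{equation}
for all finite families $g_j\in L^2(\R^n)$ and $\re\lambda_j>0$, where $t_j=1/\re\lambda_j$. Without the averages, this would be Weis' condition on $L^p(\R^n)$. Theorem~\ref{thm:char} also covers $p=\infty$ and $p\le p_\beta$. In the latter case, \eqref{eq:Rintro} has to be supplemented by the boundedness of an operator of Hardy type. Except at one critical value of $\beta$, this is decided by a norm estimate for $tLe^{-tL}$. As an application, we improve \eqref{eq:ah} for some divergence form operators.

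We then obtain the sharp form of Theorem~\ref{thm:amp}. Off-diagonal estimates of order $M>0$ imply boundedness on $T^p(t^\beta)$ exactly when
$$
\beta<1,\qquad p>p_\beta,\qquad M>\min\Bigl\{1,\ \frac nm\Bigl|\frac1p-\frac12\Bigr|\Bigr\}
$$
(Theorem~\ref{thm:sharp}). This answers the question in \cite[Remark 3.3]{amp} on the optimality of $p_\beta$. The sufficiency of $M>\frac nm|\frac1p-\frac12|$ is a kernel estimate of the kind proved in \cite{ahlr}, and we claim no novelty for it. The threshold $1$ comes from the semigroup law: decay of any order $M>1$ improves itself to exponential decay (Theorem~\ref{thm:self}). Self-improvement of tail estimates is well known for diffusions and local Dirichlet forms \cite{barlow,gh}, where it rests on the Markov property. Our argument uses neither positivity nor a form.

The use of R-boundedness techniques and of changes of aperture in this subject comes from Hyt\"onen, van Neerven and Portal \cite{hnp} and from \cite{amp}. Other borrowed ideas are credited where they occur. Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:results} contains the theorems and their proofs.

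\section{Tools}\label{sec:tools}

Throughout, $0<p\le\infty$, $\|T\|$ is the operator norm on $L^2(\R^n)$, and
$$
\rho=\min(p,1),\qquad \kappa_\pm=\max\Bigl\{\pm\frac nm\Bigl(\frac1p-\frac12\Bigr),0\Bigr\},\qquad I_k=(2^k,2^{k+1}].
$$
We need tent norms for arbitrary families of functions placed at prescribed heights. Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, and let $\tau:\Omega\to(0,\infty)$ and $F:\Omega\to L^2(\R^n)$ be measurable. Set
\begin{align*}
\|F\|_{p;\tau}&=\Bigl\|\Bigl(\int_\Omega A_{\tau(\omega)}(F(\omega))^2\,d\mu(\omega)\Bigr)^{\frac12}\Bigr\|_p\qquad(p<\infty),\\
\|F\|_{\infty;\tau}^2&=\sup_{x,r}\ r^{-\frac nm}\int_{\{\tau\le r\}}\int_{B(x,r^{1/m})}|F(\omega,y)|^2\,dy\,d\mu(\omega).
\end{align*}
Finite families are given the counting measure. In particular, for a single function, $\|g\|_{p;t}=\|A_tg\|_p$ when $p<\infty$. The $\rho$-th powers of these quasi-norms are subadditive.

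\begin{lemma}\label{lem:height}
For $\Lambda\ge1$, with constants depending only on $n,m,p$,
$$
\Lambda^{-\kappa_-}\|F\|_{p;\tau}\lesssim\|F\|_{p;\Lambda\tau}\lesssim\Lambda^{\kappa_+}\|F\|_{p;\tau}.
$$
Comparable functions $\tau$ give equivalent quasi-norms.
\end{lemma}

\begin{proof}
For $p=\infty$ this is immediate from the definition. For $p<\infty$, let $\mathcal A^{(\alpha)}g(x)^2=\iint_{|x-y|<\alpha r}|g(r,y)|^2r^{-n-1}dydr$. Auscher's sharp change of aperture theorem \cite{angle} states that, for all $\alpha>0$,
$$
\min(\alpha^{\frac n2},\alpha^{\frac np})\|\mathcal A^{(1)}g\|_p\lesssim\|\mathcal A^{(\alpha)}g\|_p\lesssim\max(\alpha^{\frac n2},\alpha^{\frac np})\|\mathcal A^{(1)}g\|_p .
$$
Take $\alpha=\Lambda^{1/m}$ and $|g(r,y)|^2=\int_{\{\tau\in I_k\}}|F(\omega,y)|^2d\mu$ for $r^m\in I_k$. The square function defining $\|F\|_{p;\Lambda\tau}$ lies between constant multiples of the two functions $\alpha^{-n/2}\mathcal A^{(2^{\mp1/m}\alpha)}g$, which gives the inequalities. The last assertion follows, since $A_sg\le(t/s)^{n/2m}A_tg$ for $s\le t$.
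\end{proof}

We also use the Marcinkiewicz--Zygmund principle. If a linear operator $T$ is bounded between two of these quasi-norms, with the same $p$, then
\begin{equation}\label{eq:mz}
\Bigl\|\Bigl(\sum_j|Tf_j|^2\Bigr)^{\frac12}\Bigr\|_{p;\tau'}\lesssim\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{\frac12}\Bigr\|_{p;\tau},
\end{equation}
with a constant proportional to the bound of $T$. For $p<\infty$, apply $T$ to $\sum_j\pm f_j$ with random signs and use the Khintchine--Kahane inequality on each cone. For $p=\infty$, it is a case of Krivine's theorem that \eqref{eq:mz} holds for every bounded operator between Banach lattices \cite[Theorem 1.f.14]{lt}.

\begin{definition}
Let $\cT=(\cT_t)_{t>0}$ be a family of sets of bounded operators on $L^2(\R^n)$. We call $\cT$ \emph{$p$-conical} if
$$
\|(T_jg_j)_j\|_{p;(t_j)}\le C\|(g_j)_j\|_{p;(t_j)}
$$
for all finite families $t_j>0$, $T_j\in\cT_{t_j}$, $g_j\in L^2(\R^n)$. The best constant is denoted by $[\cT]$.
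\end{definition}

By Fatou's lemma it is enough to test compactly supported $g_j$. The constant $[\cdot]$ is submultiplicative under products, and $[\cdot]^\rho$ is subadditive under unions and strongly convergent sums. By Lemma~\ref{lem:height}, $(\cT_{ct})_{t>0}$ is $p$-conical whenever $\cT$ is. Below, operator-valued functions are assumed measurable and separably valued in the operator norm.

\begin{lemma}\label{lem:cont}
Let $\cT$ be $p$-conical.
\begin{enumerate}[\rm(a)]
\item If $\tau$ is countably valued and $T(\omega)\in\cT_{\tau(\omega)}$, then $\|TF\|_{p;\tau}\le[\cT]\,\|F\|_{p;\tau}$.
\item Let $\cT'_t$ consist of the Bochner integrals $\int T\,d\nu$, where $T$ takes values in $\cT_t$ and $\nu$ is a complex measure of total variation at most $1$. Then $[\cT']\le[\cT]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence, we may assume in (a) that $\mu$ is finite, $\tau$ is finitely valued, and $F$ is bounded. By separability, there are finite partitions of $\Omega$, refining the level sets of $\tau$, such that the oscillations of $F$ and $T$ on the cell containing any given $\omega$ tend to $0$. On each cell of the $N$-th partition, let $F_N$ be the average of $F$ and let $T_N$ be one of the values of $T$. The definition and Jensen's inequality give
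$$
\|T_NF_N\|_{p;\tau}\le[\cT]\,\|F_N\|_{p;\tau}\le[\cT]\,\|F\|_{p;\tau}.
$$
Since $T_NF_N(\omega)\to TF(\omega)$ in $L^2(\R^n)$ for a.e.\ $\omega$, Fatou's lemma proves (a). Part (b) follows from (a) and the pointwise inequality $|\int Tg\,d\nu|^2\le\int|Tg|^2d|\nu|$.
\end{proof}

Write $R_\lambda=\lambda(\lambda+L)^{-1}$. We say that $L$ satisfies
\begin{itemize}
\item[$(R_p)$] if the sets $\{R_\lambda:\re\lambda=1/t\}$ form a $p$-conical family;
\item[$(S_p)$] if the sets $\mathcal S_t=\{e^{-\sigma L},\ \sigma Le^{-\sigma L}:0<\sigma\le t\}$ form a $p$-conical family.
\end{itemize}
For $p<\infty$, condition $(R_p)$ is \eqref{eq:Rintro}. The next statement is a localized version of the equivalence between R-sectoriality and R-analyticity in \cite{w}.

\begin{proposition}\label{prop:RS}
Conditions $(R_p)$ and $(S_p)$ are equivalent.
\end{proposition}

\begin{proof}
Assume $(R_p)$. The function $R_\lambda$ is bounded and holomorphic for $\re\lambda>0$. By Poisson's formula and Lemma~\ref{lem:cont}(b), the sets $\{R_\lambda:\re\lambda\ge1/t\}$ form a $p$-conical family. Laplace inversion on the line $\re\lambda=1/\sigma$ gives
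$$
e^{-\sigma L}=\frac1{2\pi i}\int e^{\sigma\lambda}R_\lambda^2\,\frac{d\lambda}{\sigma\lambda^2},\qquad
\sigma Le^{-\sigma L}=\frac1{\pi i}\int e^{\sigma\lambda}R_\lambda^2(I-R_\lambda)\,\frac{d\lambda}{\sigma\lambda^2}.
$$
As $\int|e^{\sigma\lambda}|\,|d\lambda|/(\sigma|\lambda|^2)=e\pi$, Lemma~\ref{lem:cont}(b) yields $(S_p)$.

Assume $(S_p)$. Let $\re\lambda=N/t$ with $N\ge1$, and put $\delta=1/|\lambda|\le t$ and $W=e^{-\lambda t}e^{-tL}$. Then $R_\lambda(I-W)=U:=\lambda\int_0^te^{-\lambda\sigma}e^{-\sigma L}d\sigma$. Two integrations by parts on $(\delta,t)$ give
$$
U=\lambda\int_0^\delta e^{-\lambda\sigma}e^{-\sigma L}d\sigma+\Bigl[e^{-\lambda\sigma}(\lambda^{-1}L-I)e^{-\sigma L}\Bigr]_\delta^t+\frac1\lambda\int_\delta^te^{-\lambda\sigma}L^2e^{-\sigma L}d\sigma .
$$
Since $\sigma^2L^2e^{-\sigma L}=4(\frac\sigma2Le^{-\sigma L/2})^2$, the operators $U$ form a $p$-conical family. Fix $N$ so large that the operators $W$ have norm and conical constant at most $\frac12$. Then $R_\lambda=\sum_{j\ge0}UW^j$ gives $(R_p)$, after replacing $t$ by $Nt$.
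\end{proof}

\begin{definition}\label{def:od}
A family $(T_t)_{t>0}$ satisfies \emph{off-diagonal estimates of order $M>0$} (with homogeneity $m$) if
$$
\|1_ET_t1_{E'}\|\lesssim\bigl(1+\dist(E,E')^m/t\bigr)^{-M}
$$
for all $t>0$ and all Borel sets $E,E'\subset\R^n$.
\end{definition}

If $(tLe^{-tL})_{t>0}$ satisfies these estimates, then so does $(e^{-tL})_{t>0}$. Indeed, when $d=\dist(E,E')>0$,
\begin{equation}\label{eq:odsg}
\|1_Ee^{-tL}1_{E'}\|\le\int_0^t\|1_ELe^{-\sigma L}1_{E'}\|\,d\sigma\lesssim(t/d^m)^M .
\end{equation}

\begin{lemma}\label{lem:od}
If $(tLe^{-tL})_{t>0}$ satisfies off-diagonal estimates of order $M>\kappa_++\kappa_-=\frac nm|\frac1p-\frac12|$, then $(S_p)$ holds.
\end{lemma}

\begin{proof}
Let $T\in\mathcal S_t$. For $j\ge0$, let $\mathcal D_j$ be nested grids of cubes of side $2^jt^{1/m}$, and let $\widehat Q$ be the parent of $Q$. Then $T=\sum_{j\ge0}T^{(j)}$, where
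$$
T^{(0)}=\sum_{Q\in\mathcal D_0}1_QT1_{3Q},\qquad T^{(j)}=\sum_{Q\in\mathcal D_{j-1}}1_QT1_{3\widehat Q\setminus3Q}.
$$
Put $\Lambda=2^{jm}$. By the off-diagonal estimates and bounded overlap, $\|T^{(j)}\|\lesssim\Lambda^{-M}$. Moreover, $T^{(j)}$ enlarges supports by at most $C(\Lambda t)^{1/m}$. Hence, for every ball $B$ of radius at least $(\Lambda t)^{1/m}$,
$$
\|T^{(j)}g\|_{L^2(B)}\lesssim\Lambda^{-M}\|g\|_{L^2(C'B)}.
$$
For a finite family $T_i\in\mathcal S_{t_i}$, Lemma~\ref{lem:height} now gives
\begin{align*}
\|(T_i^{(j)}g_i)\|_{p;(t_i)}&\lesssim\Lambda^{\kappa_-}\|(T_i^{(j)}g_i)\|_{p;(\Lambda t_i)}\\
&\lesssim\Lambda^{\kappa_--M}\|(g_i)\|_{p;(\Lambda t_i)}\lesssim\Lambda^{\kappa_-+\kappa_+-M}\|(g_i)\|_{p;(t_i)} .
\end{align*}
It remains to sum over $j$.
\end{proof}

The last tool concerns sequences $F=(F_k)_{k\in\Z}$ in $L^2(\R\times\R^n)$. We view $F_k$ as an $L^2(\R)$-valued function on $\R^n$, with pointwise norm $|F_k|$. Let $\bN(F)=\|F\|_{p;\tau}$, where $\Omega=\Z\times\R$ and $\tau(k,\cdot)=2^k$. By Lemma~\ref{lem:height},
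\begin{equation}\label{eq:disc}
\|f\|_{T^p(t^\beta)}\approx\bN\bigl((2^{k\beta/2}f_k)_k\bigr),\qquad f_k=1_{I_k}f .
\end{equation}
Let $\E_k$ be the averaging operator over the dyadic cubes of side $2^{\lfloor k/m\rfloor}$, which we call the cubes of generation $k$. For $p<\infty$,
\begin{equation}\label{eq:dyadic}
\bN(F)\approx\Bigl\|\Bigl(\sum_k\E_k|F_k|^2\Bigr)^{\frac12}\Bigr\|_p .
\end{equation}
To see this, let $\widetilde F_k$ have the same $L^2$ norm as $F_k$ on each cube $Q$ of generation $k$, but be supported in the union of the cubes $\frac12Q$. For a large $\Lambda=\Lambda(n,m)$ we have pointwise
$$
A_{2^k/\Lambda}\widetilde F_k\lesssim(\E_k|F_k|^2)^{\frac12}\lesssim A_{\Lambda2^k}F_k,\qquad A_{2^k}F_k\lesssim A_{\Lambda2^k}\widetilde F_k,
$$
and Lemma~\ref{lem:height} applies.

The next lemma adapts Davis' decomposition of martingales \cite{davis}. One part of $F$ can be raised by $l$ generations at a cost that is only polynomial in $l$. The other part is controlled one generation at a time.

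\begin{lemma}\label{lem:davis}
Let $p<2$ and $l\in\N$. Every finitely supported sequence $F$ can be written as $F'+F''$ with
$$
\bN\bigl((F'_{k-l})_k\bigr)+\Bigl(\sum_k\|A_{2^k}F''_k\|_p^p\Bigr)^{\frac1p}\lesssim l^{1/\rho}\,\bN(F).
$$
\end{lemma}

\begin{proof}
It suffices to obtain a bound independent of $l$ when $F$ is supported in one residue class modulo $l$. Put
$$
d_k=(\E_k|F_k|^2)^{\frac12},\qquad S_k=\Bigl(\sum_{j>k}d_j^2\Bigr)^{\frac12},\qquad S=\Bigl(\sum_jd_j^2\Bigr)^{\frac12}.
$$
For $k$ in the given class, $S_k$ is constant on the cubes of generation $k+l$. Define $F'_k=1_{\{d_k\le S_k\}}F_k$ and $F''_k=1_{\{d_k>S_k\}}F_k$.

If $d_k>S_k$, then $S_{k-1}>\sqrt2S_k$, while always $d_k\le S_{k-1}\le S$. Summing a geometric series gives $\sum_k1_{\{d_k>S_k\}}d_k^p\lesssim S^p$. By \eqref{eq:dyadic}, this is the estimate for $F''$.

Let $S'=(\sum_k\E_{k+l}|F'_k|^2)^{1/2}$ and $\lambda>0$. Where $S\le\lambda$, all the $S_k$ are at most $\lambda$. Therefore
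\begin{align*}
\int_{\{S\le\lambda\}}S'^2&\le\int\sum_k1_{\{S_k\le\lambda\}}\E_{k+l}|F_k'|^2\\
&=\int\sum_k1_{\{d_k\le S_k\le\lambda\}}d_k^2\le\int\min(S^2,2\lambda^2).
\end{align*}
For the last step, if $k_1$ is the smallest index contributing at a given point, the sum there is at most $d_{k_1}^2+S_{k_1}^2\le2\lambda^2$. Thus
$$
|\{S'>\lambda\}|\le|\{S>\lambda\}|+\lambda^{-2}\int\min(S^2,2\lambda^2).
$$
Integrating against $\lambda^{p-1}d\lambda$ and using $p<2$, we get $\|S'\|_p\lesssim\|S\|_p$. By \eqref{eq:dyadic}, this is the estimate for $F'$.
\end{proof}

\section{Results}\label{sec:results}

We associate with $L$ the non-singular operator
$$
\cH_Lf(t)=Le^{-tL}\int_0^tf(s)\,ds .
$$
Comparisons of $\M_L$ with non-singular operators built from the semigroup also appear in \cite{aa,huang}. We define $\gamma_L(p)$ as the infimum of the $\theta\ge0$ for which there is a constant $C$ such that
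\begin{equation}\label{eq:growth}
\|tLe^{-tL}g\|_{p;t}\le C(t/s)^\theta\|g\|_{p;s}\qquad(0<s\le t,\ g\in L^2(\R^n)).
\end{equation}
Unlike $(R_p)$, this condition involves only one function at a time.

\begin{theorem}\label{thm:char}
Let $-L$ generate a bounded analytic semigroup on $L^2(\R^n)$. Let $m>0$, $0<p\le\infty$ and $\beta<1$.
\begin{enumerate}[\rm(i)]
\item If $p>p_\beta$, then $\M_L$ is bounded on $T^p(t^\beta)$ if and only if $(R_p)$ holds.
\item For every $p$, $\M_L$ is bounded on $T^p(t^\beta)$ if and only if $(R_p)$ holds and $\cH_L$ is bounded on $T^p(t^\beta)$.
\item Assume $(R_p)$. Then $\gamma_L(p)\le\kappa_+$, and $\M_L$ is bounded on $T^p(t^\beta)$ if $\beta<1-2\gamma_L(p)$ and unbounded if $\beta>1-2\gamma_L(p)$.
\end{enumerate}
For $\beta\ge1$, $\M_L$ is unbounded on $T^p(t^\beta)$ unless $L=0$.
\end{theorem}

\begin{proof}
Put $\gamma=\frac{1-\beta}2$. For $\beta<1$, the condition $p>p_\beta$ is equivalent to $\gamma>\kappa_+$. We use Proposition~\ref{prop:RS} without further mention. In Steps 1 and 2, $\beta$ is any real number.

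\medskip\noindent\emph{Step 1: if $\M_L$ is bounded, then $(R_p)$ holds.}
We test on exponentials, as in Dore's proof that maximal regularity implies analyticity \cite{dore}. Let $t>0$, and let $a,b$ lie in the unit ball of $L^2(0,1)$. Given $g$, let $f(t+tv)=a(v)g$ for $0<v<1$ and $f=0$ at all other times. Set
$$
K(t,a,b)g=\int_0^1b(v)\,\M_Lf(t+tv)\,dv .
$$
The sets $\mathcal K_t$ of all these operators form a $p$-conical family. Indeed, take finitely many $t_j,a_j,b_j$ and compactly supported $g_j$. Let $f_j$ be the corresponding functions, multiplied by $t_j^{-(1+\beta)/2}$. Pointwise on $\R^n$,
$$
|K(t_j,a_j,b_j)g_j|^2\lesssim\int_{t_j}^{2t_j}|\M_Lf_j(t)|^2t^\beta dt,\qquad\int_{t_j}^{2t_j}|f_j(t)|^2t^\beta dt\lesssim|g_j|^2 .
$$
The claim follows from \eqref{eq:mz} and Lemma~\ref{lem:height}.

Let $\re\lambda=N/t$, and put $b(v)=e^{-\lambda tv}$ and $W=\int_0^1b(v)e^{-tvL}dv$. For $a=1$ we have $\M_Lf(t+tv)=(I-e^{-tvL})g$. Hence
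$$
W=\Bigl(\int_0^1b\Bigr)I-(2N)^{-\frac12}K\bigl(t,1,(2N)^{\frac12}b\bigr).
$$
So, for a fixed large $N$, the operators $W$ have conical constant at most $\frac12$. They also have norm at most $\frac12$, since $\|W\|\lesssim1/N$. For $a(v)=e^{-N}e^{\lambda tv}$, direct integration gives
$$
\M_Lf(t+tv)=e^{-N}(e^{\lambda tv}-e^{-tvL})(I-R_\lambda)g .
$$
Thus $(I-W)(I-R_\lambda)=e^NK(t,a,b)$, and $I-R_\lambda=e^N\sum_{j\ge0}W^jK(t,a,b)$. This proves $(R_p)$.

\medskip\noindent\emph{Step 2: the other necessary conditions.}
We have $\cH_Lf=\M_L\widetilde f$, where $\widetilde f(s)=e^{-sL}f(s)$. Under $(S_p)$, the map $f\mapsto\widetilde f$ is bounded on $T^p(t^\beta)$, by Lemma~\ref{lem:cont}(a) with $\tau=2^{k+1}$ on $I_k$. By Step 1, boundedness of $\M_L$ therefore implies that of $\cH_L$.

Now assume that $(R_p)$ holds and that $\cH_L$ is bounded. Let $s\le t$, let $g$ have compact support, and put $f=1_{(s/4,s/2)}\otimes g$. Then
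$$
\frac s4Le^{-tL}g=\frac2t\int_{t/2}^te^{-(t-v)L}\cH_Lf(v)\,dv .
$$
The Cauchy--Schwarz inequality and Lemma~\ref{lem:cont}(a) give
$$
s\|Le^{-tL}g\|_{p;t}\lesssim t^{-\frac{1+\beta}2}\|\cH_Lf\|_{T^p(t^\beta)}\lesssim(s/t)^{\frac{1+\beta}2}\|g\|_{p;s}.
$$
This is \eqref{eq:growth} with $\theta=\gamma$. Hence $\gamma\ge\gamma_L(p)$ if $\beta<1$.

If $\beta\ge1$, take $g\in C_c(\R^n)$ and $f(s)=s^{-1}1_{(\varepsilon,1)}(s)g$. Then $\|f\|_{T^p(t^\beta)}\lesssim_g|\log\varepsilon|^{1/2}$, while $\cH_Lf(t)=|\log\varepsilon|\,Le^{-tL}g$ for $t>1$. Letting $\varepsilon\to0$, we find that $Le^{-tL}g=0$ for $t>1$, hence for all $t>0$ by analyticity. So $L=0$.

\medskip\noindent\emph{Step 3: decomposition of $\M_L$.}
From now on, $\beta<1$ and $(R_p)$ holds. For $f\in L^2_c$, write
$$
\M_Lf=\sum_{l\ge0}\M^lf,\qquad\M^lf=\sum_k1_{I_k}\M_Lf_{k-l},
$$
and decompose $\cH_L=\sum_{l\ge0}\cH^l$ in the same way.

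The Laplace transform in time of $\M_Lh$ is $(I-R_\lambda)\widehat h(\lambda)$. Since $e^{-t/2^k}\ge e^{-2}$ on $I_k$, Plancherel's theorem gives, almost everywhere on $\R^n$,
$$
\int_{I_k}|\M_Lf_{k-l}(t)|^2dt\lesssim\int_\R\bigl|(I-R_{2^{-k}+i\xi})\widehat{f_{k-l}}(2^{-k}+i\xi)\bigr|^2d\xi .
$$
Apply Lemma~\ref{lem:cont}(a) on $\Z\times\R$, and then Plancherel's theorem again. For $l=0,1$ we obtain
$$
\|\M^lf\|_{T^p(t^\beta)}\lesssim\bN\bigl((2^{k\beta/2}f_{k-l})_k\bigr)\lesssim\|f\|_{T^p(t^\beta)}.
$$

For $l\ge2$, put $D_k=2^kLe^{-2^{k-2}L}$. Let $\Gamma_l$ be the best constant in
$$
\bN\bigl((D_kF_{k-l})_k\bigr)\le\Gamma_l\,\bN(F)
$$
for finitely supported sequences $F$. For $t\in I_k$ and $s\in I_{k-l}$,
\begin{equation}\label{eq:factor}
Le^{-(t-s)L}=2^{-k}B(t,s)D_k,\qquad B(t,s)=e^{-(t-s-2^{k-2})L}\in\mathcal S_{2^{k+1}} .
\end{equation}
By the Cauchy--Schwarz inequality,
$$
\int_{I_k}|\M^lf(t)|^2dt\le2^{-l}2^{-k}\int_{I_k}\int_{I_{k-l}}|B(t,s)D_kf(s)|^2\,ds\,dt .
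$$
We remove $B(t,s)$ by Lemma~\ref{lem:cont}(a), applied on the union of the sets $I_k\times I_{k-l}$. With \eqref{eq:disc}, this gives
\begin{equation}\label{eq:far}
\|\M^lf\|_{T^p(t^\beta)}\lesssim2^{-\frac l2}\,\bN\bigl((2^{k\beta/2}D_kf_{k-l})_k\bigr)\lesssim2^{-l\gamma}\,\Gamma_l\,\|f\|_{T^p(t^\beta)} .
\end{equation}

\medskip\noindent\emph{Step 4: the size of $\Gamma_l$.}
Condition $(S_p)$ and Lemma~\ref{lem:height} give $\gamma_L(p)\le\kappa_+$ and $\Gamma_l\lesssim2^{l\kappa_+}$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma_l\lesssim_\theta l^{1/\rho}\,2^{l\theta}\qquad\text{for every }\theta>\gamma_L(p).
\end{equation}
For $p\ge2$ this is clear, since $\kappa_+=0$. For $p<2$, write $F=F'+F''$ as in Lemma~\ref{lem:davis}. By $(S_p)$,
$$
\bN\bigl((D_kF'_{k-l})_k\bigr)\lesssim\bN\bigl((F'_{k-l})_k\bigr)\lesssim l^{1/\rho}\bN(F).
$$
The estimate \eqref{eq:growth} extends to $L^2(\R)$-valued functions by \eqref{eq:mz}. We use it with $t=2^{k-2}$ and $s=2^{k-l}$. As $\ell^p\subset\ell^2$,
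$$
\bN\bigl((D_kF''_{k-l})_k\bigr)^p\le\sum_k\|A_{2^k}D_kF''_{k-l}\|_p^p\lesssim2^{l\theta p}\sum_k\|A_{2^k}F''_k\|_p^p .
$$
This proves \eqref{eq:Gamma}. If $\gamma>\gamma_L(p)$, the $\rho$-th powers of the bounds \eqref{eq:far} are summable, so $\M_L$ is bounded. Together with Steps 1 and 2, this proves (i) and (iii).

\medskip\noindent\emph{Step 5: sufficiency in} (ii).
Assume that $\cH_L$ is bounded, so that $\gamma\ge\gamma_L(p)$ by Step 2. It suffices to bound $\M_L-\cH_L$. For $l=0,1$ and $t\in I_k$,
$$
|\cH^lf(t)|^2\lesssim2^{-k}\int_{I_{k-l}}|tLe^{-tL}f(s)|^2ds,
$$
so $\cH^0$ and $\cH^1$ are bounded by $(S_p)$ and Lemma~\ref{lem:cont}(a). For $l\ge2$, $t\in I_k$ and $s\in I_{k-l}$,
$$
Le^{-(t-s)L}-Le^{-tL}=2^{-k}\Bigl(\int_0^sLe^{-(t-v-2^{k-2})L}\,dv\Bigr)D_k .
$$
Here $t-v-2^{k-2}\in[2^{k-2},2^{k+1}]$. The operator in parentheses is therefore an integral of elements of $\mathcal S_{2^{k+1}}$ against a measure of mass at most $2^{3-l}$. Using this identity in place of \eqref{eq:factor}, and Lemma~\ref{lem:cont}(b), the proof of \eqref{eq:far} bounds $\M^l-\cH^l$ by $C2^{-l(\gamma+1)}\Gamma_l$. These bounds decay geometrically, by \eqref{eq:Gamma} with $\theta=\gamma+\frac12$.
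\end{proof}

We now return to off-diagonal estimates. For a semigroup, the orders $M>1$ are all equivalent.

\begin{theorem}\label{thm:self}
If $(tLe^{-tL})_{t>0}$ satisfies off-diagonal estimates of some order $M>1$, then there are $C,c>0$ such that
$$
\|1_Ee^{-tL}1_{E'}\|+\|1_EtLe^{-tL}1_{E'}\|\le C\exp\Bigl(-c\,\frac{\dist(E,E')}{t^{1/m}}\Bigr)
$$
for all $t>0$ and all Borel sets $E,E'$.
\end{theorem}

\begin{proof}
Write $P_t=e^{-tL}$, and consider the bounded nonincreasing function
$$
\Phi(r)=\sup\bigl\{\|1_EP_t1_{E'}\|:\ t>0,\ \dist(E,E')\ge rt^{1/m}\bigr\}.
$$
The main point is that, for all $u,h>0$ and $N\in\N$,
\begin{equation}\label{eq:key}
\Phi(2u+2h)\le CN\bigl(\Phi(u)^2+\Phi(hN^{1/m})\bigr),
\end{equation}
where $C$ depends only on $\sup_t\|P_t\|$.

To prove it, let $\dist(E,E')\ge(2u+2h)t^{1/m}$, and put
$$
\zeta=t^{-1/m}\dist(\cdot,E'),\qquad O=\{\zeta<u+h\},\qquad\Sigma=\{u\le\zeta\le u+2h\}.
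$$
Let $\delta=t/N$ and
$$
X=P_\delta1_O-1_OP_\delta=1_{O^c}P_\delta1_O-1_OP_\delta1_{O^c}.
$$
Since $E'\subset O$ and $E\subset O^c$, the semigroup law gives the telescoping sum
$$
1_EP_t1_{E'}=1_E(P_t1_O-1_OP_t)1_{E'}=\sum_{j=0}^{N-1}1_EP_{j\delta}\,X\,P_{(N-1-j)\delta}1_{E'} .
$$
The operator $X-1_\Sigma X1_\Sigma=1_{\Sigma^c}X+1_\Sigma X1_{\Sigma^c}$ is a sum of four terms $\pm1_YP_\delta1_{Y'}$. In each, one of $Y,Y'$ lies in $O$ and the other in $O^c$, and one of them avoids $\Sigma$. Hence $\dist(Y,Y')\ge ht^{1/m}=hN^{1/m}\delta^{1/m}$, and
$$
\|X-1_\Sigma X1_\Sigma\|\le4\Phi(hN^{1/m}).
$$
On the other hand, $\Sigma$ is at distance at least $ut^{1/m}$ from both $E$ and $E'$. Therefore
$$
\|1_EP_{j\delta}1_\Sigma X1_\Sigma P_{(N-1-j)\delta}1_{E'}\|\le\|X\|\,\Phi(u)^2,
$$
and \eqref{eq:key} follows.

Let $b=mM>m$. By \eqref{eq:odsg}, the nonincreasing function $\Psi(r)=\sup_{s\ge r}s^b\Phi(s)$ is bounded by some constant $K>0$. Put $\eta=\frac{b-m}{2b}<\frac12$ and $\omega(u)=2u+2u^{1-\eta}$. We use \eqref{eq:key} with $h=u^{1-\eta}$ and $N=\lceil u^m\rceil$. For large $u$ we have $\omega(u)\le4u\le u^{2-\eta}\le hN^{1/m}$, so that
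$$
\omega(u)^b\,\Phi(\omega(u))\le C\bigl(u^{m-b}\,\Psi(u)^2+u^{\frac{m-b}2}\,\Psi(\omega(u))\bigr).
$$
Let $\varepsilon=1/(eK)$. Since $b>m$, there is $u_0\ge1$ such that, for $u\ge u_0$, the right side is at most $\frac\varepsilon2\Psi(u)^2+\frac12\Psi(\omega(u))$. Take the supremum over $[u,\infty)$ and absorb the last term, which is finite. This gives
$$
\varepsilon\Psi(\omega(u))\le(\varepsilon\Psi(u))^2\qquad(u\ge u_0).
$$
The iterates $u_{j+1}=\omega(u_j)$ thus satisfy $\varepsilon\Psi(u_j)\le e^{-2^j}$. Moreover $u_j\ge2^j$ and $u_{j+1}=2u_j(1+u_j^{-\eta})$, so $u_j\lesssim2^j$. We conclude that $\Phi(r)\lesssim e^{-cr}$.

Finally, by analyticity and Taylor's formula, $\|\theta tLP_t-P_t+P_{t+\theta t}\|\lesssim\theta^2$ for $0<\theta\le1$. With $r=\dist(E,E')t^{-1/m}$, it follows that
$$
\|1_EtLP_t1_{E'}\|\lesssim\theta^{-1}e^{-c'r}+\theta .
$$
We choose $\theta=e^{-c'r/2}$.
\end{proof}

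\begin{theorem}\label{thm:sharp}
Let $m,M>0$, $0<p\le\infty$ and $\beta\in\R$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\M_L$ is bounded on $T^p(t^\beta)$ for every bounded analytic semigroup such that $(tLe^{-tL})_{t>0}$ satisfies off-diagonal estimates of order $M$.
\item $\beta<1$, $\ p>\frac{2n}{n+m(1-\beta)}$, and $\ M>\min\bigl\{1,\frac nm\bigl|\frac1p-\frac12\bigr|\bigr\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). If $M>1$, Theorem~\ref{thm:self} gives off-diagonal estimates of every order. So in all cases Lemma~\ref{lem:od} gives $(S_p)$, and Theorem~\ref{thm:char}(i) gives (a). We now show that each condition in (b) is needed.

\medskip\noindent\emph{The weight.} If $\beta\ge1$, then $L=I$ is a counterexample, by Theorem~\ref{thm:char}.

\medskip\noindent\emph{The exponent.} Let $\beta<1$ and $p\le p_\beta$, so that $p<2$ and $\gamma=\frac{1-\beta}2\le\kappa_+$. Choose disjoint sets $E_k\subset B(0,1)$, $k\ge1$, of positive measure. Let $L$ be the operator of multiplication by $\sum_k2^{-k}1_{E_k}$. Off-diagonal estimates of every order hold trivially. As $p<2$, there is $g\in L^2(B(0,1))$ with $\|g1_{E_k}\|_2=k^{-1/p}$. Let $f=1_{(1/2,1)}\otimes g\in L^2_c$. For $t\in I_k$ and $y\in E_k$,
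$$
|\M_Lf(t,y)|\gtrsim2^{-k}|g(y)| .
$$
Let $k\ge m$ and $2^{(k-1)/m}<2|x|\le2^{k/m}$. Then $B(x,t^{1/m})\supset B(0,1)$ for $t\in I_k$. The square function of $\M_Lf$ at $x$ is therefore at least $c\,2^{-k(\gamma+\frac n{2m})}k^{-1/p}$. These annuli are disjoint and have measure comparable to $2^{kn/m}$. Hence
$$
\|\M_Lf\|_{T^p(t^\beta)}^p\gtrsim\sum_{k\ge m}2^{kp(\kappa_+-\gamma)}k^{-1}=\infty .
$$

\medskip\noindent\emph{The order.} Let $0<M\le\min\{1,\frac nm|\frac1p-\frac12|\}$, so that $p\ne2$. Put
$$
\varphi=1_{B(0,1)},\qquad\psi(x)=|x|^{-\frac n2-mM}1_{\{|x|>2\}} .
$$
Let $Zg=\langle g,\varphi\rangle\psi$ if $p<2$, and $Zg=\langle g,\psi\rangle\varphi$ if $p>2$. Then $Z^2=0$, and $L=I+Z$ has the bounded analytic semigroup $e^{-tL}=e^{-t}(I-tZ)$. Also
$$
tLe^{-tL}=te^{-t}\bigl(I+(1-t)Z\bigr).
$$
If $d=\dist(E,E')>0$, then $\|1_EZ1_{E'}\|\lesssim d^{-mM}$. Since $M\le1$,
$$
\|1_EtLe^{-tL}1_{E'}\|\lesssim t(1+t)e^{-t}d^{-mM}\lesssim(t/d^m)^M .
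$$
So the off-diagonal estimates of order $M$ hold.

If $\M_L$ were bounded on $T^p(t^\beta)$, then $(S_p)$ would hold, and $Z=I-e\cdot e^{-L}$ would be bounded for $\|\cdot\|_{p;1}$. For $p<2$ this fails, because $A_1(Z\varphi)(x)\gtrsim|x|^{-n/p}$ for large $x$. For $p>2$, take $g_R(x)=|x|^{-n/p}1_{\{2<|x|<R\}}$. Then $\|g_R\|_{p;1}\lesssim(\log R)^{1/p}$, whereas $\langle g_R,\psi\rangle\gtrsim\log R$, again a contradiction.
\end{proof}

For an individual operator, Theorem~\ref{thm:char}(iii) can give more than the $L^q$ theory of the semigroup does. Let $m=2$ and $\R^n=\R^{n'}\times\R^{n''}$. Let $L'=-\Div A'\nabla$ on $\R^{n'}$, with bounded, measurable, complex elliptic coefficients. Then $L=L'-\Delta_{x''}$ is a divergence form operator on $\R^n$. Since $e^{-tL}=e^{-tL'}\otimes e^{t\Delta}$, we have $p_-(L)=p_-(L')$.

\begin{corollary}\label{cor:elliptic}
For this operator, $\M_L$ is bounded on $T^p(t^\beta)$ whenever $\beta<1$, $1\le p\le\infty$ and
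$$
\frac1p<\frac1{p_-(L)}+\frac{1-\beta}{n'} .
$$
\end{corollary}

For every $n'\ge3$ there are operators with $p_-(L')>1$ \cite{hmm}. For these, with $n''\ge1$ and $\beta$ close to $1$, the range is strictly larger than \eqref{eq:ah}. So \eqref{eq:ah} is not sharp for every divergence form operator.

\begin{proof}
We use three facts from \cite{memoir}. The family $(tLe^{-tL})_{t>0}$ satisfies off-diagonal estimates of every order; $p_-(L')<2$; and, for $p_-(L')<q<2$,
$$
\|1_Ee^{-tL'}1_{E'}g\|_2\lesssim t^{-\frac{n'}2(\frac1q-\frac12)}e^{-c\dist(E,E')^2/t}\|g\|_q .
$$
In particular $(S_p)$ holds for all $p$, and we may assume $p<2$. Let $\max(p,p_-(L'))<q<2$. We show that $\gamma_L(p)\le\frac{n'}2(\frac1p-\frac1q)$. The result then follows from Theorem~\ref{thm:char}(iii) on letting $q$ decrease.

By $(S_p)$, $\|tLe^{-tL}g\|_{p;t}\lesssim\|e^{-tL/2}g\|_{p;t}$. After a dilation, which preserves the constants above, we may take $t=2$. For dyadic unit cubes $Q$ and $R=R'\times R''$, Minkowski's inequality gives
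$$
\|1_Qe^{-L}1_Rg\|_2\lesssim e^{-c\dist(Q,R)^2}a_R,\qquad a_R=\int_{R''}\|g(\cdot,y'')\|_{L^q(R')}\,dy'' .
$$
Hence $\|e^{-L}g\|_{p;2}^p\lesssim\sum_Ra_R^p$. Given $s\le2$, divide $R$ into dyadic cubes $P=P'\times P''$ of side $r\approx s^{1/2}$. As $1\le p\le q\le2$, H\"older's inequality and the inclusion $\ell^p\subset\ell^q$ give
$$
a_R^p\le\sum_P\int_{P''}\|g(\cdot,y'')\|_{L^q(P')}^p\,dy''\le r^{-n'(1-\frac pq)}\sum_P|P|\Bigl(\frac1{|P|}\int_P|g|^2\Bigr)^{\frac p2}.
$$
Summing over $R$ and using \eqref{eq:dyadic}, we obtain \eqref{eq:growth} with $\theta=\frac{n'}2(\frac1p-\frac1q)$.
\end{proof}

\begin{remark}
Off-diagonal decay is not necessary for boundedness. Let $Jg(x)=g(-x)$ and $L=I-J$. The resolvents $R_\lambda$ are combinations of $I$ and $J$ with bounded coefficients, so $(R_p)$ holds for all $p$. Thus $\M_L$ is bounded whenever $\beta<1$ and $p>p_\beta$. Yet $tLe^{-tL}=te^{-2t}(I-J)$ has no off-diagonal decay.
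\end{remark}

\begin{remark}
As in the $L^p$ theory \cite{kl}, the square functions in $(S_p)$ cannot be replaced by uniform bounds. Take disjoint sets $E_k\subset B(0,\frac12)$, $k\ge1$, of positive measure. Let $U_kg=(g1_{E_k})(\cdot-4ke_1)$ and $U=\sum_kU_k$. Let $V=2^k$ on $E_k\cup(E_k+4ke_1)$ and $V=0$ elsewhere. Then $U^2=0$, $U$ commutes with $V$, and $L=V(I+U)$ has the bounded analytic semigroup
$$
e^{-\sigma L}=e^{-\sigma V}-\sum_k\sigma2^ke^{-\sigma2^k}U_k .
$$
Each $U_k$ is a contraction for every $\|\cdot\|_{p;t}$. So $e^{-\sigma L}$ and $\sigma Le^{-\sigma L}$ are bounded for these quasi-norms, uniformly in $\sigma$ and $t$. Now take unit vectors $g_k\in L^2(E_k)$, times $\sigma_k=2^{-k}$ and heights $t_k=1$, for $k\le K$. Condition $(S_p)$ would give $K^{1/p}\lesssim K^{1/2}$, so it fails for all $p<2$.
\end{remark}

\begin{remark}
Davies' perturbation method \cite{davies} sharpens the bound on $e^{-tL}$ in Theorem~\ref{thm:self}. Let $\zeta$ be bounded, real and $1$-Lipschitz. A decomposition into cubes of side $t^{1/m}$ shows that $\|e^{\alpha\zeta}e^{-tL}e^{-\alpha\zeta}\|\le C$ for $0<\alpha\le\frac c2t^{-1/m}$. By the semigroup law, this norm is at most $Ce^{C\alpha^mt}$ for all $\alpha,t>0$. Hence $\|1_Ee^{-tL}1_{E'}\|\le Ce^{C\alpha^mt-\alpha d}$, where $d=\dist(E,E')$. For $m>1$, decay of any order $M>1$ thus implies the full Gaffney--Davies bound $C\exp(-c(d^m/t)^{1/(m-1)})$. For $m\le1$ and $d>0$, the operator $1_Ee^{-tL}1_{E'}$ vanishes for small $t$, hence for all $t$ by analyticity. In that case only multiplication operators $L$ have decay of order $M>1$.
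\end{remark}

\begin{remark}
At the critical weight $\beta=1-2\gamma_L(p)<1$, our criterion is the boundedness of $\cH_L$. We do not know whether it can be reduced there to a norm estimate like \eqref{eq:growth}. For divergence form operators, Corollary~\ref{cor:elliptic} gives only an upper bound for $\gamma_L(p)$; we have not computed this number in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{memoir} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

\bibitem{angle} P. Auscher, \emph{Change of angle in tent spaces}, C. R. Math. Acad. Sci. Paris 349 (2011), 297--301.

\bibitem{aa} P. Auscher, A. Axelsson, \emph{Remarks on maximal regularity}, in: Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, 2011, 45--55.

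\bibitem{ah} P. Auscher, H. Hou, \emph{On well-posedness and maximal regularity for parabolic Cauchy problems on weighted tent spaces}, arXiv:2311.04844.

\bibitem{ahlr} P. Auscher, H. Hou, E. Lorist, A. Ros\'en, \emph{Form domination and tent space estimates for operators on the half-space}, arXiv:2609.29712.

\bibitem{akmp} P. Auscher, C. Kriegler, S. Monniaux, P. Portal, \emph{Singular integral operators on tent spaces}, J. Evol. Equ. 12 (2012), 741--765.

\bibitem{amp} P. Auscher, S. Monniaux, P. Portal, \emph{The maximal regularity operator on tent spaces}, Commun. Pure Appl. Anal. 11 (2012), 2213--2219; arXiv:1011.1748.

\bibitem{barlow} M. T. Barlow, \emph{Diffusions on fractals}, in: Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{cms} R. R. Coifman, Y. Meyer, E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

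\bibitem{davies} E. B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. 132 (1995), 141--169.

\bibitem{davis} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970), 187--190.

\bibitem{desimon} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

\bibitem{dore} G. Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations 5 (2000), 293--322.

\bibitem{gh} A. Grigor'yan, J. Hu, \emph{Upper bounds of heat kernels on doubling spaces}, Mosc. Math. J. 14 (2014), 505--563.

\bibitem{hmm} S. Hofmann, S. Mayboroda, A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 723--800.

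\bibitem{huang} Y. Huang, \emph{Conical maximal regularity for elliptic operators via Hardy spaces}, Anal. PDE 10 (2017), 1081--1088.

\bibitem{hnp} T. Hyt\"onen, J. van Neerven, P. Portal, \emph{Conical square function estimates in UMD Banach spaces and applications to $H^\infty$-functional calculi}, J. Anal. Math. 106 (2008), 317--351.

\bibitem{kl} N. J. Kalton, G. Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. 235 (2000), 559--568.

\bibitem{lt} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{w} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.

\end{thebibliography}

\end{document}
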